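\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theenumi}{\alph{enumi}}

\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tf}{tf}

\newcommand{\Defn}[1]{{\boldmath\it\bfseries #1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\numberwithin{equation}{section}

\title[A short proof of shear-free gluing]{A short proof of asymptotic gluing for shear-free hyperboloidal initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Allen, Isenberg, Lee, and Stavrov Allen that constant-mean-curvature shear-free hyperboloidal initial data can be glued at two points of the conformal boundary.
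An explicit interpolation makes the data exactly hyperbolic near the gluing points while keeping it shear-free.
The constraints are then restored, and all convergence estimates obtained, from the invertibility of a single linear operator on the original manifold.
\end{abstract}

\maketitle

\section{Introduction}

Isolated gravitating systems are commonly modeled by spacetimes with a conformal boundary.
A spacelike slice that reaches this boundary at future null infinity carries \emph{hyperboloidal} initial data.
Andersson and Chru\'sciel \cite{AC} showed that the development of such data can have a regular conformal boundary only if the data satisfies the \emph{shear-free condition} at infinity.
Constant-mean-curvature solutions of the constraint equations with this property are parametrized in \cite{AHEM}.

Asymptotic gluing joins neighborhoods of two points of the conformal boundary, and can thereby combine two isolated systems into one.
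It was developed for Einstein metrics by Mazzeo and Pacard \cite{MP} and for the constraint equations by Isenberg, Lee, and Stavrov Allen \cite{ILS}; a localized version is due to Chru\'sciel and Delay \cite{CD}.
(For recent work on the different problem of gluing across annuli, see \cite{Martinian}.)
The constructions in \cite{ILS,CD} do not address the shear-free condition.
Allen, Isenberg, Lee, and Stavrov Allen \cite{AILS} proved that asymptotic gluing is possible within the shear-free class.
The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Constant-mean-curvature hyperboloidal data}
Let $\overline M$ be a compact $3$-manifold with boundary, with interior $M$ and smooth defining function $\rho$.
Fix $k\geq3$ and $\alpha\in(0,1)$.
We use the H\"older spaces $C^{l,\alpha}_\delta$ and $\mathscr C^{l,\alpha;m}$ of \cite{Lee,WAH}, which are reviewed in \S\ref{sec:spaces}.
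For a metric $\overline g$ we write
\[
H[\overline g]=\Hess_{\overline g}\rho-\tfrac13(\Delta_{\overline g}\rho)\,\overline g .
\]
We call a pair $(g,\Sigma)=(\rho^{-2}\overline g,\rho^{-1}\overline\Sigma)$ \Defn{admissible} if
\begin{enumerate}
\item $\overline g\in\mathscr C^{k,\alpha;2}(M)$ extends to a metric on $\overline M$, and $|d\rho|_{\overline g}=1$ on $\partial M$;
\item $\overline\Sigma\in\mathscr C^{k-1,\alpha;1}(M)$ is a symmetric, trace-free, covariant $2$-tensor;
\item the shear-free condition $\overline\Sigma=H[\overline g]$ holds on $\partial M$.
\end{enumerate}
An admissible pair that solves the vacuum constraint equations
\begin{equation}\label{constraints}
\Div_g\Sigma=0,\qquad \R[g]+6-|\Sigma|_g^2=0
\end{equation}
is a \Defn{constant-mean-curvature shear-free (CMCSF) hyperboloidal data set of class $\mathscr C^{k,\alpha;2}$}.
Its second fundamental form is $K=\Sigma-g$.

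The model is the unit hyperboloid in Minkowski spacetime, with data $(\breve g,0)$.
We represent it on the half space $\mathbb H$ of points $z=(x^1,x^2,y)$ with $y>0$, where $\breve g=y^{-2}g_{\mathrm E}$ and $g_{\mathrm E}$ is Euclidean.
The inversion $\mathcal I(z)=z/|z|^2$ preserves $\breve g$, the defining function $\breve\rho=2y/(|z|^2+2y+1)$ of the ball model, and each of the half annuli
\[
A_c=\{z\in\mathbb H: c<|z|<1/c\}.
\]

\subsection{Statement of the main result}
The manifolds and maps in the theorem are those of \cite{AILS}.
Let $(g,\Sigma)$ be admissible and let $p_1,p_2\in\partial M$ be distinct.
Since $|d\rho|_{\overline g}=1$ at $p_i$, there are disjoint smooth charts $\Theta_i=(\theta^1_i,\theta^2_i,\rho)$ centered at $p_i$ in which $\overline g(p_i)$ is the identity matrix $I$.
After multiplying $\rho$ and $\Theta_i$ by a constant, we may suppose that each chart is defined on the closed half ball of radius $2$.
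Put $s=|\Theta_i|$ on these half balls and $s=2$ elsewhere, and set
\[
\alpha_{\epsilon,i}(z)=\Theta_i^{-1}(\epsilon z).
\]
Let $\overline M_\epsilon$ be the quotient of $\{s>\epsilon^2\}\subseteq\overline M$ by
\[
\alpha_{\epsilon,1}(z)\sim\alpha_{\epsilon,2}(\mathcal I(z)),\qquad \epsilon<|z|<1/\epsilon,\quad y\geq0,
\]
with interior $M_\epsilon$ and quotient map $\pi$.
This is a compact manifold whose boundary is the connected sum of $\partial M$ at $p_1$ and $p_2$.
Identified points have values of $s$ whose product is $\epsilon^2$.

The exterior regions $E_c=M\cap\{s>c\}$ exhaust $M$ as $c\to0$, and their closures avoid $p_1$ and $p_2$.
The sets $A_c$ exhaust $\mathbb H$.
For $\epsilon<c^2<1$ the maps
\[
\iota_\epsilon=\pi\colon E_c\to M_\epsilon,\qquad
\Psi_\epsilon=\pi\circ\alpha_{\epsilon,1}=\pi\circ\alpha_{\epsilon,2}\circ\mathcal I\colon A_c\to M_\epsilon
\]
are embeddings with disjoint images.

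\begin{thm}[{\cite[Theorem 1.1]{AILS}}]\label{main}
Let $(g,\Sigma)$ be a CMCSF hyperboloidal data set of class $\mathscr C^{k,\alpha;2}$ on $M$.
For all sufficiently small $\epsilon>0$ there is a CMCSF hyperboloidal data set $(g_\epsilon,\Sigma_\epsilon)$ of the same class on $M_\epsilon$, such that the following hold for each fixed $c\in(0,1)$ as $\epsilon\to0$.
\begin{description}
\item[Convergence in the exterior region]
\[
\|\rho^2(\iota_\epsilon^*g_\epsilon-g)\|_{\mathscr C^{k,\alpha;2}(E_c)}
+\|\rho(\iota_\epsilon^*\Sigma_\epsilon-\Sigma)\|_{\mathscr C^{k-1,\alpha;1}(E_c)}=O(\epsilon).
\]
\item[Convergence in the neck]
\[
\|\breve\rho^2(\Psi_\epsilon^*g_\epsilon-\breve g)\|_{\mathscr C^{k,\alpha;2}(A_c)}
+\|\breve\rho\,\Psi_\epsilon^*\Sigma_\epsilon\|_{\mathscr C^{k-1,\alpha;1}(A_c)}=O(\epsilon).
\]
\end{description}
\end{thm}

Components of $\overline M$ containing neither $p_i$ can be left unchanged, so we assume that there are none.

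\subsection{Overview of the construction}
As in \cite{ILS,AILS}, we splice the data and then correct it by the conformal method.
The correction preserves admissibility if it decays like $\rho^2$, and so the spliced data should solve \eqref{constraints} to that order.

We first alter the data on $M$ so that it equals $(\breve g,0)$ near each $p_i$.
It then descends to $M_\epsilon$ with no further change.
(This order of operations is borrowed from \cite[\S3.5]{CD}.)
An ordinary cutoff of the metric creates a scalar curvature error of order $\rho$.
We observe that this error is a multiple of the coordinate divergence of a vector field $Z$ that depends algebraically on $\overline g$.
Using the components of $Z$ as three of the six coordinates on the space of metrics, we remove the error by an explicit formula with no loss of derivatives.
This replaces the spliced defining function, the conformally covariant Hessian with its neck correction, and the regularized approximate conformal factor of \cite{AILS}.

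We next solve the conformal equations on $M_\epsilon$ in \emph{unweighted} H\"older spaces.
A uniformly bounded right inverse for their linearization is obtained by cutting off the inverse on $M$ with a logarithmic cutoff, a standard device in gauge theory; see \cite[Chapter 7]{DK}.
Finally we recover the decay of the solution by working again on $M$.
As is familiar from the theory of uniformly degenerate operators \cite{Lee}, commuting with a cutoff that is smooth on $\overline M$ gains a power of $\rho$.
Doing this twice, at an arbitrary scale, gives one inequality that contains the boundary regularity and both convergence statements.
These two steps replace the weighted spaces on $M_\epsilon$, the blowup analysis, and the half-space vanishing theorem of \cite{AILS}.

No result of \cite{AILS} is used.
The only elliptic theory we quote is Proposition \ref{prop:iso}, which concerns the fixed metric $g$ and is also an input to \cite{AILS}.

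In \S\ref{sec:spaces} we review the function spaces, and in \S\ref{sec:Z} we introduce $Z$.
The spliced data is constructed in \S\ref{sec:splice} and corrected in \S\ref{sec:solve}.
Theorem \ref{main} is deduced in \S\ref{sec:proof}.

\section{Function spaces}\label{sec:spaces}

We write $a\lesssim b$ if $a\leq Cb$ with $C$ independent of the small parameters $\epsilon$, $t$, $\tau$ used below.
For $R\geq1$ let $B_R=\{z\in\mathbb H:|z|<R\}$; constants in estimates on $B_R$ may depend on $R$.

\subsection{H\"older spaces}
Fix a smooth metric $\overline h$ on $\overline M$ that is Euclidean in both charts $\Theta_i$ and has $|d\rho|_{\overline h}=1$ on $\partial M$.
Let $h=\rho^{-2}\overline h$, with connection $\nabla$.
The $C^{l,\alpha}$ norm of a tensor field $u$ on an open set is the sum of the suprema of $|\nabla^ju|_h$, $j\leq l$, and the $\alpha$-H\"older constant of $\nabla^lu$.
The latter is measured by parallel transport along geodesic segments in the set of length at most $\frac12$.
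We put $\|u\|_{C^{l,\alpha}_\delta}=\|\rho^{-\delta}u\|_{C^{l,\alpha}}$.
On $M$ these norms are equivalent to those of \cite[Chapter 3]{Lee}.
On $\mathbb H$ we use $\breve g$ and $y$ in place of $h$ and $\rho$.
Since $\alpha_{t,i}^*h=\breve g$ and $\alpha_{t,i}^*\rho=ty$,
\begin{equation}\label{scaling}
\text{pullback by $\alpha_{t,i}$ multiplies $C^{l,\alpha}_\delta$ norms by $t^\delta$.}
\end{equation}

In smooth coordinates on $\overline M$, a covariant $j$-tensor lies in $C^{l,\alpha}_\delta$ exactly when its components lie in $C^{l,\alpha}_{\delta-j}$.
For a function $w$ and $l\geq1$ we have the equivalence of norms
\begin{equation}\label{basic}
\|w\|_{C^{l,\alpha}_\delta}\approx\sup\rho^{-\delta}|w|+\sum_a\|\partial_aw\|_{C^{l-1,\alpha}_{\delta-1}} .
\end{equation}
For $1\leq m\leq l$ we define
\[
\|w\|_{\mathscr C^{l,\alpha;m}}=\sum_{|J|\leq m}\|\partial^Jw\|_{C^{l-|J|,\alpha}} .
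\]
For tensors we apply this to the components in a finite atlas of $\overline M$, or to the Cartesian components on bounded subsets of $\mathbb H$.
This is the coordinate form of the definition in \cite[\S2]{WAH}.
Elements of $\mathscr C^{l,\alpha;m}$ are $C^{m-1,1}$ up to the boundary.
By the product and chain rules, the space is an algebra, it is preserved by coordinate changes that are smooth up to the boundary, and for a smooth function $G$ we have $\|G(w)-G(0)\|\lesssim\|w\|$ when $\|w\|$ is small.

\begin{lemma}\label{lem:spaces}
Let $1\leq m\leq l$ and let $w$ be a function.
\begin{enumerate}
\item\label{sp-a} On open subsets of $M$ or of $B_R$ we have $\|w\|_{\mathscr C^{l,\alpha;m}}\lesssim\|w\|_{C^{l,\alpha}_m}$.
\item\label{sp-b} If $w=0$ where $y=0$, then $\|w\|_{C^{l,\alpha}_1(B_R)}\lesssim\|w\|_{\mathscr C^{l,\alpha;1}(B_R)}$.
\item\label{sp-c} If $w_t(z)=w(tz)$ and $Rt\leq1$, then
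\[
\|w_t-w(0)\|_{\mathscr C^{l,\alpha;m}(B_R)}\lesssim t\,\|w\|_{\mathscr C^{l,\alpha;m}(B_1)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part \eqref{sp-a} follows by iterating \eqref{basic}, since the weight is bounded.
For \eqref{sp-b}, use $|w|\leq y\sup|\partial w|$ and \eqref{basic} with $\delta=1$.
For \eqref{sp-c}, dilations are isometries of $\mathbb H$ and $\partial^Jw_t=t^{|J|}(\partial^Jw)_t$, which controls the terms with $|J|\geq1$.
The remaining term is controlled by $|w_t-w(0)|\leq Rt\sup|\partial w|$ and \eqref{basic} with $\delta=0$.
\end{proof}

\subsection{Elliptic operators on $M$}
The conformal Killing operator and vector Laplacian of a metric $\lambda$ are
\[
\mathcal D_\lambda W=\tfrac12\mathscr L_W\lambda-\tfrac13(\Div_\lambda W)\lambda,
\qquad
L_\lambda W=-(\Div_\lambda\mathcal D_\lambda W)^\sharp .
\]
The following is a consequence of the Fredholm theory in \cite{Lee,WAH}.

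\begin{prop}[{\cite[Propositions 6.3 and 6.5]{AHEM}}]\label{prop:iso}
Let $g$ satisfy condition \textup{(a)} in the definition of admissibility, let $\kappa\in C^{k-2,\alpha}_2(M)$ be a nonnegative function, and let $-1<\delta<3$.
Then $L_g$ and $\Delta_g-3-\kappa$ are isomorphisms from $C^{k,\alpha}_\delta(M)$ to $C^{k-2,\alpha}_\delta(M)$.
\end{prop}

\section{The shear-free condition and the vector field $Z$}\label{sec:Z}

We begin by recording which changes preserve admissibility.

\begin{lemma}\label{lem:stable}
Admissibility is a local condition on $\overline M$, independent of the smooth defining function.
Suppose $(\lambda,\mu)$ is admissible, $\lambda'$ is a metric, $\mu'$ is symmetric and trace-free for $\lambda'$, and $(\lambda'-\lambda,\mu'-\mu)\in C^{k,\alpha}_2\times C^{k-1,\alpha}_2$.
Then $(\lambda',\mu')$ is admissible, and on open subsets of $M$ or of $B_R$ we have
\begin{equation}\label{upgrade}
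\begin{aligned}
\|\rho^2(\lambda'-\lambda)\|_{\mathscr C^{k,\alpha;2}}&\lesssim\|\lambda'-\lambda\|_{C^{k,\alpha}_2},\\
\|\rho(\mu'-\mu)\|_{\mathscr C^{k-1,\alpha;1}}&\lesssim\|\mu'-\mu\|_{C^{k-1,\alpha}_2}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Replacing $\rho$ by $e^w\rho$, with $w$ smooth, multiplies $\overline\lambda=\rho^2\lambda$ by $e^{2w}$ and $\overline\mu=\rho\mu$ by $e^w$.
On the boundary $|d\rho|_{\overline\lambda}$ is unchanged, and
\[
\Hess_{e^{2w}\overline\lambda}(e^w\rho)=e^w\big(\Hess_{\overline\lambda}\rho+\langle dw,d\rho\rangle_{\overline\lambda}\,\overline\lambda\big),
\]
so that $H$ is multiplied by $e^w$.
This proves the first statement.

The components of $\rho^2(\lambda'-\lambda)$ lie in $C^{k,\alpha}_2$ and those of $\rho(\mu'-\mu)$ lie in $C^{k-1,\alpha}_1$.
Lemma \ref{lem:spaces}\eqref{sp-a} gives \eqref{upgrade}.
Moreover, the boundary values of $\overline\lambda$, $\partial\overline\lambda$, and $\overline\mu$ do not change, and the boundary conditions involve nothing else.
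\end{proof}

We measure the failure of the constraints by the pair
\[
f[\lambda,\mu]=\big(-(\Div_\lambda\mu)^\sharp,\ \R[\lambda]+6-|\mu|^2_\lambda\big).
\]
For a metric $\overline\lambda$ on a region of the half space, define
\begin{equation}\label{def-Z}
Z^a[\overline\lambda]=(\det\overline\lambda)^{1/2}\,(\overline\lambda{}^{33})^{-3/2}\,\overline\lambda{}^{a3},\qquad a=1,2,3,
\end{equation}
where $\overline\lambda{}^{ab}$ is the inverse matrix and $z^3=y$.
The link between decay of $\R+6$ and the normal part of $H$ is known; see \cite[Theorem 1.3]{WAH} and \cite[\S2.2]{AHEM}.
The next lemma puts it in a form that is linear in $Z$.

\begin{lemma}\label{lem:Z}
Let $(\lambda,\mu)=(y^{-2}\overline\lambda,y^{-1}\overline\mu)$ be admissible on $B_3$, and suppose that
\[
\eta=\|\overline\lambda-I\|_{\mathscr C^{k,\alpha;2}(B_3)}+\|\overline\mu\|_{\mathscr C^{k-1,\alpha;1}(B_3)}
\]
is sufficiently small.
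If $f[\lambda,\mu]=0$, then
\begin{equation}\label{divZ}
\partial_aZ^a[\overline\lambda]=0\quad\text{where } y=0 .
\end{equation}
Conversely, \eqref{divZ} implies $\|f[\lambda,\mu]\|_{C^{k-2,\alpha}_2(B_3)}\lesssim\eta$.
\end{lemma}

\begin{proof}
Operations without a subscript refer to $\overline\lambda$.
Set $n=\grad y$ and
\[
\omega=H[\overline\lambda](n,\cdot)=\tfrac12d|n|^2-\tfrac13(\Delta y)\,dy,
\qquad
v=6(1-|n|^2)+4y\Delta y .
\]
The conformal transformation laws give
\begin{equation}\label{conf-laws}
\begin{gathered}
\R[\lambda]+6-|\mu|_\lambda^2=v+y^2\big(\R[\overline\lambda]-|\overline\mu|^2\big),\\
\Div_\lambda\mu=y\Div\overline\mu-2\overline\mu(n,\cdot).
\end{gathered}
\end{equation}
Since $Z=(\det\overline\lambda)^{1/2}|n|^{-3}n$, direct differentiation gives
\begin{equation}\label{two-ids}
dv=-12\,\omega+4y\,d(\Delta y),\qquad
\partial_aZ^a=-3(\det\overline\lambda)^{1/2}|n|^{-5}\,\omega(n).
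\end{equation}
The components of $\omega$ and $\overline\mu(n,\cdot)$ are $O(\eta)$ in $\mathscr C^{k-1,\alpha;1}$.
The functions $\R[\overline\lambda]$, $|\overline\mu|^2$ and the components of $\Div\overline\mu$, $d(\Delta y)$ are $O(\eta)$ in $C^{k-2,\alpha}$.

On the boundary $|n|=1$, so there $v=0$ and $\omega$ is a multiple of $dy$.
By the second identity in \eqref{two-ids}, condition \eqref{divZ} therefore holds if and only if $\omega=0$ on the boundary.
If $f=0$, then $v=O(y^2)$ by \eqref{conf-laws}, and the first identity in \eqref{two-ids} forces $\omega=0$ on the boundary.

Conversely, suppose $\omega$ vanishes on the boundary.
By the shear-free condition, so does $\overline\mu(n,\cdot)$.
Lemma \ref{lem:spaces}\eqref{sp-b} shows that the components of both are $O(\eta)$ in $C^{k-1,\alpha}_1$.
Hence the components of $\Div_\lambda\mu$ and $dv$ are $O(\eta)$ in $C^{k-2,\alpha}_1$.
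In particular the $1$-form $\Div_\lambda\mu$ is $O(\eta)$ in $C^{k-2,\alpha}_2$.
Integration in $y$ gives $|v|\lesssim\eta y^2$, so $v$ is $O(\eta)$ in $C^{k-1,\alpha}_2$ by \eqref{basic}.
The estimate now follows from \eqref{conf-laws}.
\end{proof}

\section{The spliced data}\label{sec:splice}

From now on $(g,\Sigma)$ is the data in Theorem \ref{main}.
As in \cite{ILS}, fix a smooth function $\chi\colon[0,\infty)\to[0,1]$ that vanishes on $[0,\frac12]$, equals $1$ on $[2,\infty)$, and satisfies $\chi(r)+\chi(1/r)=1$.
For $0<\tau\leq\frac12$ let $\chi_\tau=\chi(s/\tau)\in C^\infty(\overline M)$.
The pullback $\alpha_{\tau,i}^*\chi_\tau=\chi(|z|)$ is independent of $\tau$, so \eqref{scaling} gives
\begin{equation}\label{cutoff}
\|\chi_\tau\|_{C^{k,\alpha}(M)}\lesssim1,\qquad \|d\chi_\tau\|_{C^{k-1,\alpha}_1(M)}\lesssim\tau^{-1}.
\end{equation}

\subsection{Hyperbolic data near the gluing points}

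\begin{prop}\label{prop:seed}
For each sufficiently small $t>0$ there is an admissible pair $(\hat\lambda,\hat\mu)$ on $M$ with the following properties.
\begin{enumerate}
\item\label{seed-a} It equals $(h,0)$ where $s\leq t/2$, and $(g,\Sigma)$ where $s\geq2t$.
\item\label{seed-b} For fixed $R$ and $t\leq1/R$,
\[
\|y^2\alpha_{t,i}^*\hat\lambda-g_{\mathrm E}\|_{\mathscr C^{k,\alpha;2}(B_R)}+\|y\,\alpha_{t,i}^*\hat\mu\|_{\mathscr C^{k-1,\alpha;1}(B_R)}\lesssim t .
\]
\item\label{seed-c} $\|\hat\lambda-g\|_{C^{k,\alpha}(M)}+\|\hat\mu-\Sigma\|_{C^{k-1,\alpha}(M)}\lesssim t$.
\item\label{seed-d} The error $\hat f=f[\hat\lambda,\hat\mu]$ vanishes where $s\geq2t$, and
\[
\|\hat f\|_{C^{k-2,\alpha}_\delta(M)}\lesssim t^{1-\delta},\qquad\delta=0,1,2 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
We work near one of the points $p_i$.
Write $\alpha_{t,i}^*(g,\Sigma)=(y^{-2}\gamma,y^{-1}S)$, so that $\gamma_{ab}(z)=\overline g_{ab}(tz)$ and $S_{ab}(z)=t\,\overline\Sigma_{ab}(tz)$.
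This pair is admissible and solves the constraints.
By Lemma \ref{lem:spaces}\eqref{sp-c},
\begin{equation}\label{rescaled}
\|\gamma-I\|_{\mathscr C^{k,\alpha;2}(B_R)}+\|S\|_{\mathscr C^{k-1,\alpha;1}(B_R)}\lesssim t ,
\end{equation}
and by Lemma \ref{lem:Z} the metric $\gamma$ satisfies \eqref{divZ}.

Let $e_3=(0,0,1)$.
For positive definite matrices $G$, consider the map
\[
\mathcal K(G)=\big(G_{11}-1,\ G_{12},\ G^{33}-1,\ Z[G]-e_3\big)\in\mathbb R^6 .
\]
It vanishes at $I$, where its differential is
\[
m\mapsto\big(m_{11},\ m_{12},\ -m_{33},\ -m_{13},\ -m_{23},\ \tfrac12(m_{11}+m_{22})+m_{33}\big).
\]
This is invertible on symmetric matrices, so $\mathcal K$ is a diffeomorphism from a neighborhood of $I$ onto a neighborhood of $0$.
Write $\chi$ for $\chi(|z|)$, and set
\[
q=(\partial_a\chi)\,\big(Z[\gamma]-e_3\big)^a .
\]
For small $t$ we define $\overline\lambda$ and $\overline\mu$ on $B_3$ by
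\begin{equation}\label{def-seed}
\begin{aligned}
\mathcal K(\overline\lambda)&=\chi\,\mathcal K(\gamma)-(0,0,0,\,yq\,e_3),\\
\overline\mu&=H[\overline\lambda]+\chi\,\tf_{\overline\lambda}\big(S-H[\gamma]\big),
\end{aligned}
\end{equation}
where $\tf$ denotes the trace-free part.
(The second formula follows the idea in \cite{AILS} of cutting off only the part of $\Sigma$ not prescribed by the shear-free condition.)

The pair $(\overline\lambda,\overline\mu)$ equals $(I,0)$ for $|z|\leq\frac12$ and $(\gamma,S)$ for $|z|\geq2$.
We obtain $(\hat\lambda,\hat\mu)$ by replacing $(y^{-2}\gamma,y^{-1}S)$ with $(y^{-2}\overline\lambda,y^{-1}\overline\mu)$ near each $p_i$.
Thus \eqref{seed-a} holds.
The function $q$ involves no derivatives of $\gamma$, so \eqref{rescaled} and the algebra properties of $\mathscr C^{l,\alpha;m}$ give \eqref{seed-b}.
Part \eqref{seed-c} follows from \eqref{seed-a}, \eqref{seed-b}, \eqref{rescaled}, and \eqref{scaling}.

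Where $y=0$ we have $\gamma^{33}=1$ and $S=H[\gamma]$.
Hence $\overline\lambda{}^{33}=1$ and $\overline\mu=H[\overline\lambda]$ there, and the new pair is admissible.
Finally, $Z[\overline\lambda]=e_3+\chi(Z[\gamma]-e_3)-yq\,e_3$, so
\[
\partial_aZ^a[\overline\lambda]=\chi\,\partial_aZ^a[\gamma]+q-\partial_y(yq)=\chi\,\partial_aZ^a[\gamma]-y\,\partial_yq .
\]
This vanishes where $y=0$.
By Lemma \ref{lem:Z}, $\alpha_{t,i}^*\hat f$ is $O(t)$ in $C^{k-2,\alpha}_2(B_3)$, and hence in $C^{k-2,\alpha}_\delta(B_3)$ for $\delta\leq2$.
Now \eqref{scaling} gives \eqref{seed-d}.
\end{proof}

\subsection{Passing to $M_\epsilon$}
Let $\ell\geq8$ be an integer, to be fixed in Proposition \ref{prop:right}, and put
\[
N=16^\ell,\qquad t=2N\epsilon,\qquad \Omega=M\cap\{s>\epsilon/N\}.
\]
We always take $\epsilon$ so small that $t$ is small; until $\ell$ is fixed, implicit constants are independent of $\ell$.

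The map $\pi\colon\Omega\to M_\epsilon$ is a surjective local diffeomorphism.
It is injective except that it identifies the two half annuli $\epsilon/N<s<N\epsilon$ by an isometry of $h$.
On these $(\hat\lambda,\hat\mu)=(h,0)$.
Therefore $h$ descends to $M_\epsilon$, and there is a pair $(\lambda_\epsilon,\mu_\epsilon)$ on $M_\epsilon$ with
\begin{equation}\label{descend}
\pi^*(\lambda_\epsilon,\mu_\epsilon)=(\hat\lambda,\hat\mu)\quad\text{on }\Omega .
\end{equation}
We define the unweighted norms $C^{l,\alpha}(M_\epsilon)$ using the descended metric, for which $\pi$ is a local isometry.
By Proposition \ref{prop:seed}, the tensors $\lambda_\epsilon^{\pm1}$ and $\mu_\epsilon$ are uniformly bounded in $C^{k,\alpha}(M_\epsilon)$ and $C^{k-1,\alpha}(M_\epsilon)$ respectively, and $f_\epsilon=f[\lambda_\epsilon,\mu_\epsilon]$ satisfies
\begin{equation}\label{error}
\|f_\epsilon\|_{C^{k-2,\alpha}(M_\epsilon)}\lesssim t .
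\end{equation}

Define the logarithmic cutoff
\[
\beta=\chi\big(4(s/\epsilon)^{1/\ell}\big)\in C^\infty(\overline M).
\]
It vanishes for $s\leq8^{-\ell}\epsilon$ and equals $1$ for $s\geq2^{-\ell}\epsilon$, in particular for $s\geq\epsilon/256$.
It is a fixed function of $\ell^{-1}\log(s/\epsilon)$.
In the charts, $d\log s$ has bounded covariant derivatives of all orders, because $|\partial^J\log s|\lesssim s^{-|J|}\leq\rho^{-|J|}$ for $|J|\geq1$.
Hence
\begin{equation}\label{beta}
\|d\beta\|_{C^{k-1,\alpha}(M)}\lesssim1/\ell .
\end{equation}

For a field $V$ supported in the support of $\beta$, let $\pi_*V$ be the field on $M_\epsilon$ obtained by summing over the preimages of each point.
There are at most two preimages, and the support of $\beta$ is at distance at least $1$ from $M\smallsetminus\Omega$.
So $\pi_*$ is uniformly bounded on the unweighted H\"older spaces.
The symmetry of $\chi$ gives, for any field $F$ on $M_\epsilon$,
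\begin{equation}\label{partition}
\pi_*(\chi_\epsilon\,\pi^*F)=F .
\end{equation}

\section{Analysis of the conformal equations}\label{sec:solve}

Given $(\lambda,\mu)$, we seek a pair $U=(W,u)$, consisting of a vector field and a function, for which
\begin{equation}\label{conformal}
\phi^4\lambda\quad\text{and}\quad\phi^{-2}(\mu+\mathcal D_\lambda W),\qquad\phi=1+u>0,
\end{equation}
solve \eqref{constraints}.
By the conformal transformation laws, this holds exactly when $\mathcal F(U)=0$, where
\begin{equation*}
\mathcal F(U)=
\begin{pmatrix}
L_\lambda W-(\Div_\lambda\mu)^\sharp\\[2pt]
-8\Delta_\lambda\phi+\R[\lambda]\phi-|\mu+\mathcal D_\lambda W|_\lambda^2\,\phi^{-7}+6\phi^5
\end{pmatrix}.
\end{equation*}
We have $\mathcal F(0)=f[\lambda,\mu]$, and the linearization at $0$ is
\begin{equation}\label{linear}
\mathcal PU=
\begin{pmatrix}
L_\lambda W\\[2pt]
-8\Delta_\lambda u+\big(\R[\lambda]+7|\mu|_\lambda^2+30\big)u-2\langle\mu,\mathcal D_\lambda W\rangle_\lambda
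\end{pmatrix}.
\end{equation}
Write $\mathcal P_0$, $\hat{\mathcal P}$, and $\mathcal P_\epsilon$ for this operator when the data is $(g,\Sigma)$, $(\hat\lambda,\hat\mu)$, and $(\lambda_\epsilon,\mu_\epsilon)$.

Let $X_\delta$ and $Y_\delta$ be the spaces of pairs $U$ on $M$ of class $C^{k,\alpha}_\delta$ and $C^{k-2,\alpha}_\delta$.
Let $X$ and $Y$ be the corresponding unweighted spaces on $M_\epsilon$.
For a linear operator $P=a_2\nabla^2+a_1\nabla+a_0$, let $\|P\|$ be the sum of the $C^{k-2,\alpha}$ norms of its coefficients.
On $M$ this controls the norm of $P\colon X_\delta\to Y_\delta$, and on $M_\epsilon$ that of $P\colon X\to Y$.

\subsection{Linear estimates}

\begin{lemma}\label{lem:P}
If $P$ is an operator on $M$ with $\|P-\mathcal P_0\|$ sufficiently small, then $P\colon X_\delta\to Y_\delta$ is invertible for $\delta=0,1,2$, with inverse bounded independently of $P$.
Moreover, for smooth functions $\psi$ and $\delta,\delta'\in\{0,1\}$,
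\begin{equation}\label{commutator}
\|[P,\psi]V\|_{Y_{\delta+\delta'}}\lesssim\|d\psi\|_{C^{k-1,\alpha}_{\delta'}(M)}\|V\|_{X_\delta}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{constraints} and \eqref{linear}, $\mathcal P_0$ is triangular with diagonal entries $L_g$ and $-8(\Delta_g-3-|\Sigma|_g^2)$.
Since $|\Sigma|^2_g=\rho^2|\overline\Sigma|^2_{\overline g}\in C^{k-1,\alpha}_2(M)$, Proposition \ref{prop:iso} shows that $\mathcal P_0$ is invertible.
A Neumann series then inverts $P$.
Each term of $[P,\psi]V$ is a contraction of a coefficient of $P$ with $\nabla^2\psi\otimes V$, $d\psi\otimes\nabla V$, or $d\psi\otimes V$, which gives \eqref{commutator}.
\end{proof}

The coefficients of $\mathcal P$ involve at most two derivatives of $\lambda$ and none of $\mu$.
Thus Proposition \ref{prop:seed}\eqref{seed-c} gives $\|\hat{\mathcal P}-\mathcal P_0\|\lesssim t$, and Lemma \ref{lem:P} applies to $\hat{\mathcal P}$.

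\begin{prop}\label{prop:right}
We can fix $\ell$ so that, for all small $\epsilon$, the operator $\mathcal P_\epsilon\colon X\to Y$ has a right inverse $\mathcal G$ bounded independently of $\epsilon$.
\end{prop}

\begin{proof}
For $F\in Y$ put
\[
V=\hat{\mathcal P}^{-1}(\chi_\epsilon\,\pi^*F)\in X_0,\qquad \mathcal G_0F=\pi_*(\beta V).
\]
Then $\|\mathcal G_0F\|_X\lesssim\|V\|_{X_0}\lesssim\|F\|_Y$.
By \eqref{descend}, \eqref{partition}, and $\beta\chi_\epsilon=\chi_\epsilon$,
\[
\mathcal P_\epsilon\mathcal G_0F=\pi_*\hat{\mathcal P}(\beta V)=F+\pi_*[\hat{\mathcal P},\beta]V .
\]
By \eqref{commutator} and \eqref{beta}, the last term has norm at most $C\ell^{-1}\|F\|_Y$, where $C$ is independent of $\ell$ and $\epsilon$ provided $t$ is small.
Fix $\ell\geq\max(8,2C)$ and take $\mathcal G=\mathcal G_0(\mathcal P_\epsilon\mathcal G_0)^{-1}$.
\end{proof}

From now on $\ell$ is fixed, so that $t$ is a constant multiple of $\epsilon$.

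\subsection{Solution of the nonlinear system}
For the data $(\lambda_\epsilon,\mu_\epsilon)$, write
\begin{equation}\label{expand}
\begin{gathered}
\mathcal F(U)=f_\epsilon+\mathcal P_\epsilon U+\mathcal A[U]U,\\
\mathcal A[U]=\int_0^1\big(D\mathcal F(\xi U)-D\mathcal F(0)\big)\,d\xi .
\end{gathered}
\end{equation}
The only nonlinear terms of $\mathcal F$ are $|\mu+\mathcal D_\lambda W|^2\phi^{-7}$ and $\phi^5$.
Hence $\mathcal A[U]$ is a first-order operator of the form
\[
(W',u')\mapsto\big(0,\ a\,u'+\langle b,\mathcal D_{\lambda_\epsilon}W'\rangle\big),
\]
where $a$ and $b$ are smooth pointwise functions of $u$, $\mathcal D_{\lambda_\epsilon}W$, $\lambda_\epsilon$, and $\mu_\epsilon$ for $|u|<1$.
The uniform bounds on $\lambda_\epsilon^{\pm1}$ and $\mu_\epsilon$ give
\begin{equation}\label{lipschitz}
\mathcal A[0]=0,\qquad\|\mathcal A[U]-\mathcal A[U']\|\lesssim\|U-U'\|_X
\end{equation}
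for $U,U'$ in a small ball of $X$ whose radius is independent of $\epsilon$.

\begin{prop}\label{prop:exist}
For all small $\epsilon$ there is $U_\epsilon\in X$ with $\mathcal F(U_\epsilon)=0$ and $\|U_\epsilon\|_X\lesssim\epsilon$.
\end{prop}

\begin{proof}
By \eqref{error} we have $\|f_\epsilon\|_Y\leq C_1\epsilon$ for some constant $C_1$.
On the closed ball of radius $2C_1\epsilon$ in $Y$, the map
\[
F\mapsto-f_\epsilon-\mathcal A[\mathcal GF]\,\mathcal GF
\]
has Lipschitz constant $O(\epsilon)$, by \eqref{lipschitz} and Proposition \ref{prop:right}.
It sends $0$ to $-f_\epsilon$, so for small $\epsilon$ it is a contraction of this ball into itself.
If $F$ is its fixed point, then $U_\epsilon=\mathcal GF$ has the required properties.
\end{proof}

\subsection{Decay at the conformal boundary}

\begin{prop}\label{prop:decay}
For all small $\epsilon$ and all $\tau\in[\epsilon/2,1]$,
\[
\|\pi^*U_\epsilon\|_{C^{k,\alpha}_2(E_\tau)}\lesssim\epsilon\,\tau^{-2}.
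\]
\end{prop}

\begin{proof}
Let $V=\pi^*U_\epsilon$ on $\Omega$, and consider the linear operator
\[
P=\hat{\mathcal P}+\beta\,\pi^*\big(\mathcal A[U_\epsilon]\big),
\]
which is defined on all of $M$.
By \eqref{lipschitz} and Proposition \ref{prop:exist} we have $\|P-\mathcal P_0\|\lesssim\epsilon$, so Lemma \ref{lem:P} applies.
By \eqref{expand}, $PV=-\hat f$ where $s\geq\epsilon/256$.
Since $\chi_{\tau/4}=1$ on the support of $\chi_\tau$, it follows that
\begin{equation}\label{localized}
P(\chi_\tau V)=-\chi_\tau\hat f+[P,\chi_\tau](\chi_{\tau/4}V),\qquad \epsilon/16\leq\tau\leq\tfrac12 .
\end{equation}
The term $\chi_\tau\hat f$ vanishes unless $\tau\leq4t$.
Thus Proposition \ref{prop:seed}\eqref{seed-d} gives $\|\chi_\tau\hat f\|_{Y_\delta}\lesssim\epsilon\tau^{-\delta}$ for $\delta=1,2$.

Set $m_\delta(\tau)=\|\chi_\tau V\|_{X_\delta}\in[0,\infty]$.
Proposition \ref{prop:exist} gives $m_0(\tau)\lesssim\epsilon$ for $\tau\geq\epsilon/64$.
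Let $\delta\in\{1,2\}$ and suppose $m_{\delta-1}(\tau/4)$ is finite.
By \eqref{commutator} and \eqref{cutoff}, the right side of \eqref{localized} lies in $Y_\delta$.
It therefore has a preimage under $P$ in $X_\delta\subseteq X_0$, and this preimage is $\chi_\tau V$ because $P$ is injective on $X_0$.
Consequently
\[
m_\delta(\tau)\lesssim\epsilon\,\tau^{-\delta}+\tau^{-1}m_{\delta-1}(\tau/4).
\]
Taking $\delta=1$ gives $m_1(\tau)\lesssim\epsilon\tau^{-1}$ for $\epsilon/16\leq\tau\leq\frac12$.
Taking $\delta=2$ then gives $m_2(\tau)\lesssim\epsilon\tau^{-2}$ for $\epsilon/4\leq\tau\leq\frac12$.
The proposition follows, since $\chi_{\tau/2}=1$ on $E_\tau$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Write $U_\epsilon=(W,u)$ and $\phi=1+u$, which is positive for small $\epsilon$.
As in \eqref{conformal}, the fields
\[
g_\epsilon=\phi^4\lambda_\epsilon,\qquad\Sigma_\epsilon=\phi^{-2}(\mu_\epsilon+\mathcal D_{\lambda_\epsilon}W)
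\]
solve the constraint equations, and $\Sigma_\epsilon$ is trace-free.
We have
\[
g_\epsilon-\lambda_\epsilon=(\phi^4-1)\lambda_\epsilon,\qquad
\Sigma_\epsilon-\mu_\epsilon=(\phi^{-2}-1)\mu_\epsilon+\phi^{-2}\mathcal D_{\lambda_\epsilon}W .
\]
Since $u$ is small in $C^{k,\alpha}(M_\epsilon)$, Proposition \ref{prop:decay} gives
\begin{equation}\label{final}
\|\pi^*g_\epsilon-\hat\lambda\|_{C^{k,\alpha}_2(E_\tau)}+\|\pi^*\Sigma_\epsilon-\hat\mu\|_{C^{k-1,\alpha}_2(E_\tau)}\lesssim\epsilon\,\tau^{-2}
\end{equation}
for $\epsilon/2\leq\tau\leq1$.
All the assertions of the theorem follow from this estimate.

\subsubsection*{Admissibility}
Take $\tau=\epsilon/2$.
By Lemma \ref{lem:stable}, $\pi^*(g_\epsilon,\Sigma_\epsilon)$ is admissible on $\{s>\epsilon/2\}\subseteq\overline M$.
The map $\pi$ is a local diffeomorphism of this set onto the compact manifold $\overline M_\epsilon$.
By the first statement of the same lemma, $(g_\epsilon,\Sigma_\epsilon)$ is admissible for every smooth defining function on $\overline M_\epsilon$.
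It is therefore a CMCSF hyperboloidal data set of class $\mathscr C^{k,\alpha;2}$.

\subsubsection*{The exterior region}
Take $\tau=c$.
As soon as $2t\leq c$ we have $(\hat\lambda,\hat\mu)=(g,\Sigma)$ on $E_c$.
The required estimate is then \eqref{final} combined with \eqref{upgrade}.

\subsubsection*{The neck}
We may assume $c<\frac12$.
Take $\tau=\epsilon/2$ again, and pull \eqref{final} back by $\alpha_{\epsilon,i}$ to
\[
A_c^+=\{z\in\mathbb H:\tfrac12<|z|<1/c\}.
\]
By \eqref{scaling} the norms are multiplied by $\epsilon^2$, and so become $O(\epsilon)$.
We now apply \eqref{upgrade} and Proposition \ref{prop:seed}\eqref{seed-b}, noting that $\alpha_{\epsilon,i}$ and $\alpha_{t,i}$ differ by a fixed dilation.
For $i=1,2$ this yields
\begin{multline*}
\big\|y^2\big((\pi\circ\alpha_{\epsilon,i})^*g_\epsilon-\breve g\big)\big\|_{\mathscr C^{k,\alpha;2}(A_c^+)}\\
+\big\|y\,(\pi\circ\alpha_{\epsilon,i})^*\Sigma_\epsilon\big\|_{\mathscr C^{k-1,\alpha;1}(A_c^+)}=O(\epsilon).
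\end{multline*}
Here $y$ may be replaced by $\breve\rho$, because $\breve\rho/y$ is smooth on the closure of $A_c$.
The case $i=1$ is then the required estimate on $A_c^+$.
The inversion $\mathcal I$ is a diffeomorphism of the closure of $A_c$ preserving $\breve g$ and $\breve\rho$, so the case $i=2$ gives the required estimate on $\mathcal I(A_c^+)$.
These two overlapping sets cover $A_c$, and the theorem is proved.\qed

\end{document}
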